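\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newcommand{\df}{\mathrm{d}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf The exact worst-case convergence rate of trans-dimensional MCMC with geometrically ergodic within-model moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A trans-dimensional Markov chain on finitely many models is known to converge geometrically when each within-model kernel has a power that is a strict $L^2$ contraction.
This article determines what happens when the within-model kernels are only geometrically ergodic, with no reversibility or $L^2$ assumption.
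The full chain then converges in total variation at least as fast as $\exp\{-(a_*+o(1))t^{1/3}\}$, where $a_*$ is explicit.
Neither the exponent nor the constant can be improved: both are attained by a reversible jump sampler with two models.
The $L^2$ condition is shown to be necessary if geometric ergodicity is to hold for every choice of between-model moves.
Under that condition, a factor in the known rate bound that is exponentially small in the power is replaced by a polynomial factor of optimal order.
\end{abstract}

\section{Introduction} \label{sec:intro}

Trans-dimensional Markov chain Monte Carlo (MCMC) algorithms, such as the reversible jump sampler of \cite{green}, mix moves that update the parameters of the current model with moves that change the model.
Moves of the first kind act on a space of fixed dimension, where geometric ergodicity can often be proved by drift and minorization.
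This article asks how much such a proof says about the full sampler.

Let $\K$ be a set of models, finite unless stated otherwise.
Model $k$ has a parameter space $\Z_k$ with a countably generated sigma algebra.
The target is a distribution $\Pi$ on $\X=\bigcup_{k}\{k\}\times\Z_k$.
It gives model $k$ probability $\bar\Pi(k)>0$, and its conditional distribution in that model is $\Phi_k$.
The sampler has a Markov transition kernel (Mtk) $P$ with $\Pi P=\Pi$.

The closest earlier result is Theorem 1 of \cite{qin23}.
It gives $L^2$ geometric convergence of $P$ when some power of each within-model kernel has $L^2$ norm less than one.
Its proof extends the decomposition method of \cite{cps} and \cite{madras} to non-reversible chains.
Other decomposition bounds appear in \cite{jerrum}, and in \cite{qin25,qin26}, where weak Poincar\'e inequalities are allowed.
These results take spectral gaps, operator norms or functional inequalities for the local kernels as input.

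For reversible kernels and a few other classes, the $L^2$ hypothesis follows from geometric ergodicity \citep[Lemma 2]{qin23}.
In general it does not \citep{haggstrom,km}.
It is also known that fast dynamics can be slow in combination.
\cite{mak} exhibit a geometrically ergodic kernel whose compositions with its time reversal are not geometrically ergodic, and \cite{montana} find a related effect for sums of quantum generators.
Such examples leave open how slow the combination can be.

We answer this question for trans-dimensional chains, down to the constant in the exponent.
The new tools are two comparison inequalities between $P$ and its within-model part, one in $L^2$ and one in a weighted $L^p$ space.
Several ideas that accompany them are classical.
Trading a decay rate against an additive error is the method of weak Poincar\'e inequalities \citep{rockner,andrieu}.
A quadratic gap between directed and diffusive motion underlies the theory of lifted chains \citep{chen,dhn}.
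The exponent $1/3$ arises from a similar balance for random walks on groups of exponential growth \citep{varopoulos}.
Obtaining sharp constants by varying the exponent $p$ goes back to \cite{gross}; see also \cite{davies}.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:main} contains the convergence analysis, and Section~\ref{sec:examples} gives examples that establish optimality.
Section~\ref{sec:discussion} discusses consequences and limitations.
The technical lemmas are proved in the Supplement.

\subsection{Convergence rates without reversibility: An overview}

We use two structural assumptions.
They are the hypotheses of Theorem 1 of \cite{qin23} with the $L^2$ condition left out.
\begin{itemize}
\item[(A1)] For each $k$ there are an Mtk $P_k$ on $\Z_k$ with $\Phi_kP_k=\Phi_k$ and a constant $c_k\in(0,1)$ such that $P((k,z),\{k\}\times\mathsf A)\ge c_kP_k(z,\mathsf A)$ for all $z$ and $\mathsf A$.
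\item[(A2)] The transition matrix $\bar P(k,k')=\int\Phi_k(\df z)\,P((k,z),\{k'\}\times\Z_{k'})$ is irreducible.
\end{itemize}
The omitted condition is the following, with norms taken on square integrable functions of mean zero.
\begin{itemize}
\item[(L)] There is an integer $t_0$ such that $\|P_k^{t_0}\|<1$ for every $k$.
\end{itemize}
Convergence will be measured by
\[
\beta(t)=\int\Pi(\df x)\,\|P^t(x,\cdot)-\Pi\|_{\TV},\qquad
\beta_k(t)=\int\Phi_k(\df z)\,\|P_k^t(z,\cdot)-\Phi_k\|_{\TV}.
\]
An Mtk is geometrically ergodic from almost every starting point if and only if the corresponding quantity decays exponentially (\citealp[Theorem 2.1]{nt}; \citealp[Theorem 3.7]{bradley}).
So the next condition says exactly that the within-model chains are geometrically ergodic, and it names their rates.
\begin{itemize}
\item[(G)] For each $k$ there is $\kappa_k>0$ such that $\beta_k(t)=O(e^{-\kappa_kt})$.
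\end{itemize}

\begin{theorem} \label{thm:main}
Under {\rm(A1)}, {\rm(A2)} and {\rm(G)},
\begin{equation} \label{eq:main}
\limsup_{t\to\infty}\frac{\log\beta(t)}{t^{1/3}}\le-a_*,\qquad
a_*=\frac34\left(\frac{\pi^4}{2}\,\min_{k\in\K}\frac{c_k\kappa_k^2}{1-c_k}\right)^{1/3}.
\end{equation}
Hence, for each $a<a_*$, there is $C_a\in L^1(\Pi)$ such that $\|P^t(x,\cdot)-\Pi\|_{\TV}\le C_a(x)e^{-at^{1/3}}$ for all $x$ and $t$.
\end{theorem}

\begin{theorem} \label{thm:sharp}
For every $c\in(0,1)$ and $\kappa>0$, there is a chain with two models that satisfies {\rm(A1)}, {\rm(A2)} and {\rm(G)} with $c_k=c$ and $\kappa_k=\kappa$, and for which \eqref{eq:main} is an equality.
Its only other move is a reversible model switch that is always accepted.
In particular, this chain is not geometrically ergodic.
\end{theorem}

Two further results concern (L).
Theorem~\ref{thm:quantitative} recovers Theorem 1 of \cite{qin23} with a stronger rate bound.
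Theorem~\ref{thm:iff} shows that, for ergodic within-model kernels, no weaker condition on them guarantees geometric ergodicity of $P$.

\section{Preliminaries} \label{sec:prelim}

We write $\|\mu-\nu\|_{\TV}=\sup_{\mathsf A}|\mu(\mathsf A)-\nu(\mathsf A)|$ and $\|f\|_p$ for the norm of $L^p(\Pi)$.
For an operator $U$, $\|U\|$ is its norm on the mean-zero subspace $L_0^2$ of the relevant $L^2$ space, and $U^*$ is its adjoint.
Put
\[
c_*=\inf_kc_k,\qquad \bar\beta(t)=\sum_k\bar\Pi(k)\beta_k(t),\qquad F_t(x)=\|P^t(x,\cdot)-\Pi\|_{\TV}.
\]

Let $Q$ be the Mtk on $\X$ that keeps $k$ and moves $z$ by $P_k$.
Let $E$ be the Mtk that keeps $k$ and redraws $z$ from $\Phi_k$.
Then $E$ is an orthogonal projection and $QE=EQ=E$.
With $c(k,z)=c_k$, assumption (A1) gives $P=cQ+(1-c)R$ for an Mtk $R$.
Since $Q$ preserves $\Pi$ and does not change the model,
\begin{equation} \label{eq:R}
\int(1-c)Rf\,\df\Pi=\int(1-c)f\,\df\Pi\qquad\text{for bounded } f.
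\end{equation}

The between-model movements are summarized by
\[
\Delta=1-\|PE\|^2 .
\]
This is the quantity denoted by $\mathrm{Gap}_{\bar\Pi}(\overline{P^*P})$ in \cite{qin23}.
When $\K$ is finite, (A1) and (A2) imply $\Delta>0$.
Indeed, if $f=Ef$ and $\|Pf\|_2=\|f\|_2$, then $f$ is almost surely constant under $P(x,\cdot)$ for almost every $x$.
As $P(x,\cdot)$ charges the current model, $f(k)=f(k')$ whenever $\bar P(k,k')>0$, so $f$ is constant.
The claim follows because the range of $E$ has finite dimension.

\begin{lemma} \label{lem:tv}
Let $1<r<\infty$.
\begin{itemize}
\item[(a)] Let $U$ be an Mtk with stationary distribution $\omega$, and let $b=\int\omega(\df x)\|U(x,\cdot)-\omega\|_{\TV}$. For $f\ge0$,
\[
\int\omega(\df x)\int|U(x,\cdot)-\omega|(\df y)\,f(y)\le2b^{1-1/r}\|f\|_{L^r(\omega)}.
\]
\item[(b)] $F_{t+1}\le PF_t$, so each $\|F_t\|_p$ is non-increasing in $t$. Moreover,
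\begin{equation} \label{eq:split}
\|F_{t+s}\|_1\le2\beta(s)^{1-1/r}\|F_t\|_r .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The measure $\int\omega(\df x)|U(x,\cdot)-\omega|$ has mass $2b$ and is bounded by $2\omega$, so (a) is H\"older's inequality.
The first claim in (b) is convexity of the total variation norm.
For the second, apply (a) to the identity
\[
P^{t+s}(x,\mathsf A)-\Pi(\mathsf A)=\int[P^s(x,\df y)-\Pi(\df y)]\,[P^t(y,\mathsf A)-\Pi(\mathsf A)]. \qedhere
\]
\end{proof}

\section{Convergence Analysis} \label{sec:main}

\subsection{Comparison with the within-model chain}

The three lemmas below are proved in Section~\ref{app:comparison} of the Supplement.
The first says that the variance removed by $n$ steps of $P$ is at least a polynomial fraction of that removed by $n$ steps of $Q$.

\begin{lemma} \label{lem:energy}
Allow $\K$ to be countable, and assume {\rm(A1)} with $c_*>0$.
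Let $\gamma_n=[c_*+n(1-c_*)]/c_*$.
For $f\in L^2(\Pi)$ and $n\ge1$,
\[
\|f\|_2^2-\|Q^nf\|_2^2\le\gamma_n\left(\|f\|_2^2-\|P^nf\|_2^2\right).
\]
\end{lemma}

Note that $1\le\gamma_n\le n/c_*$.
The second lemma bounds how long mass can stay in a set of small probability.
It is the source of the sharp constant.

\begin{lemma} \label{lem:weight}
Assume {\rm(A1)}, and fix $1<p<q<\infty$ and $\epsilon\in(0,1)$.
There is $n_0$ with the following property.
Given integers $n_k\ge n_0$, $k\in\K$, and a measurable set $\mathsf S$, there is a function $W:\X\to[1/2,2]$ such that, for all bounded $f\ge0$,
\[
\int_{\mathsf S}W\,(Pf)^p\,\df\Pi\le\left[e^{-\Lambda}+\frac{4\Pi(\mathsf S)}{\min_k\bar\Pi(k)}\right]\int Wf^p\,\df\Pi+4\|f\|_q^p\sum_k\beta_k(n_k)^{1-p/q},
\]
where
\[
\Lambda=2\pi^2(1-\epsilon)\left(1-\frac1p\right)\min_k\frac{c_k}{(1-c_k)n_k^2}.
\]
\end{lemma}

\begin{lemma} \label{lem:ergodic}
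Allow $\K$ to be countable, and assume {\rm(A1)} and {\rm(A2)} with $c_*>0$.
If $\bar\beta(n)\to0$, then $\beta(t)\to0$.
\end{lemma}

\subsection{Geometric convergence}

\begin{theorem} \label{thm:quantitative}
Allow $\K$ to be countable, and assume {\rm(A1)} with $c_*>0$.
For every $t\ge1$,
\begin{equation} \label{eq:quantitative}
1-\|P^t\|^4\ge\frac{c_*}{c_*+t(1-c_*)}\left(1-\sup_k\|P_k^t\|^2\right)\Delta .
\end{equation}
In particular, if $\K$ is finite and {\rm(A2)} and {\rm(L)} hold, then $\|P^{t_0}\|<1$.
\end{theorem}

Theorem 7 of \cite{qin23} has $c_*^{2t}$ in place of the first factor on the right.
That factor is at least $\max\{c_*^t,c_*/t\}$, so \eqref{eq:quantitative} is stronger for every $t$.
Section~\ref{ssec:toy} shows that the order $c_*/t$ is optimal.

\begin{proof}
We insert Lemma~\ref{lem:energy} into the argument of \cite{cps}, in the form given by \cite{qin23}.
Let $\rho=\sup_k\|P_k^t\|$ and $\delta=(1-\rho^2)/\gamma_t\le1$.
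Take $f\in L_0^2(\Pi)$ and put $h=P^*f$.
Since $Q$ commutes with $E$ and fixes its range,
$\|h\|_2^2-\|Q^th\|_2^2\ge(1-\rho^2)\|(I-E)h\|_2^2$.
Using $\|h\|_2\le\|f\|_2$ and $\|EP^*\|=\|PE\|$, we get
\[
\|f\|_2^2-\|P^th\|_2^2\ge\|f\|_2^2-\|h\|_2^2+\delta\|(I-E)h\|_2^2\ge\delta\left(\|f\|_2^2-\|Eh\|_2^2\right)\ge\delta\Delta\|f\|_2^2 .
\]
Thus $1-\|P^tP^*\|^2\ge\delta\Delta$.
Finally, $\|P^t\|^2=\|P^tP^{*t}\|\le\|P^tP^*\|$.
\end{proof}

\begin{theorem} \label{thm:iff}
Fix $\Pi$, a constant $c\in(0,1)$, and Mtks $P_k$ with $\Phi_kP_k=\Phi_k$ and $\beta_k(n)\to0$.
Every $\Pi$-invariant Mtk $P$ that satisfies {\rm(A1)} with $c_k=c$ and {\rm(A2)} is $\Pi$-a.e.\ geometrically ergodic if and only if {\rm(L)} holds.
When {\rm(L)} fails, there is a counterexample $P=cQ+(1-c)R$ in which $R$ is reversible.
\end{theorem}

\begin{proof}
Assume (L).
By Lemma~\ref{lem:tv},
\[
\|F_{t+s+n}\|_2\le\|P^nF_{t+s}\|_2\le\|F_{t+s}\|_1+\|P^n\|\,\|F_{t+s}\|_2\le\left[2\beta(s)^{1/2}+\|P^n\|\right]\|F_t\|_2 .
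\]
By Lemma~\ref{lem:ergodic} and Theorem~\ref{thm:quantitative}, the bracket is less than one for suitable $s$ and $n$.
So $\beta(t)\le\|F_t\|_2$ decays exponentially.
The counterexample is constructed in Section~\ref{app:necessity} of the Supplement.
\end{proof}

\subsection{Convergence without the $L^2$ condition}

We begin with a non-asymptotic bound that applies to any within-model rate and to infinitely many models.

\begin{proposition} \label{pro:general}
Allow $\K$ to be countable.
Assume {\rm(A1)}, {\rm(A2)}, $c_*>0$, $\Delta>0$ and $\bar\beta(n)\to0$.
Let $s$ satisfy $\beta(s)\le1/8$, as Lemma~\ref{lem:ergodic} permits.
For all $t,n\ge1$,
\[
\beta(t)^2\le\exp\left(-\frac{c_*\Delta}{10n}\left\lfloor\frac{t}{n+s}\right\rfloor\right)+\frac{6\bar\beta(n)}{\Delta}.
\]
In particular, if $\bar\beta$ decays exponentially, then $\beta(t)=O(e^{-at^{1/3}})$ for some $a>0$.
\end{proposition}

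\begin{proof}
Let $0\le f\le1$ and $D_n(f)=\|f\|_2^2-\|P^nf\|_2^2$.
We have $\|(Q^n-E)f\|_2^2\le\bar\beta(n)$, so Lemma~\ref{lem:energy} gives
\[
\|(I-E)f\|_2^2=\|f\|_2^2-\|Q^nf\|_2^2+\|(Q^n-E)f\|_2^2\le\gamma_nD_n(f)+\bar\beta(n).
\]
The map $D_1^{1/2}$ is a seminorm that vanishes on constants and is bounded by $\|\cdot\|_2$.
Hence
\[
\Delta\|Ef-\Pi f\|_2^2\le D_1(Ef)\le2D_1(f)+2\|(I-E)f\|_2^2 .
\]
Since $D_1\le D_n$ and $\Delta\le1\le\gamma_n$, these two displays yield
\begin{equation} \label{eq:wpi}
\Delta\left(\|f\|_2^2-\|f\|_1^2\right)\le5\gamma_nD_n(f)+3\bar\beta(n).
\end{equation}
Put $v(t)=\|F_t\|_2^2$ and $\delta=\Delta/(5\gamma_n)$, and take $f=F_{t+s}$.
By Lemma~\ref{lem:tv}, $\|f\|_2^2\le v(t)$ and $\|f\|_1^2\le4\beta(s)v(t)\le v(t)/2$.
So \eqref{eq:wpi} gives
\[
v(t+s+n)\le\|P^nf\|_2^2\le(1-\delta/2)\,v(t)+3\delta\bar\beta(n)/\Delta .
\]
Iterate from $v(0)\le1$, and use $\beta^2\le v$ and $\gamma_n\le n/c_*$.
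For the last assertion take $n=\lceil t^{1/3}\rceil$.
\end{proof}

The proposition has the right exponent.
To find the right constant, we follow all the norms $\|F_t\|_p$ at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\theta\in(0,1]$ define
\[
\ell(\theta)=\liminf_{t\to\infty}\,\left(-t^{-1/3}\log\|F_t\|_{1/\theta}\right),\qquad\text{and let}\quad
A=\frac{\pi^2}{2}\min_k\frac{c_k\kappa_k^2}{1-c_k}.
\]
The function $\ell$ is non-negative and non-decreasing.
We must show that $\ell(1)^3\ge27\pi^2A/64=a_*^3$, so we may assume $\ell(1)<\infty$.

\medskip
\emph{Step 1: $\ell(\theta)<\ell(1)$ for $\theta<1$.}
By Proposition~\ref{pro:general}, $\ell(1)>0$.
Splitting a time interval in proportions $\delta$ and $1-\delta$ in \eqref{eq:split} gives
\[
\ell(1)\ge(1-\theta)\delta^{1/3}\ell(1)+(1-\delta)^{1/3}\ell(\theta).
\]
For small $\delta$ we have $(1-\theta)\delta^{1/3}+(1-\delta)^{1/3}>1$, which rules out $\ell(\theta)=\ell(1)$.

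\medskip
\emph{Step 2: if $0<\theta'<\theta<1$ and $h>[\ell(\theta)-\ell(\theta')]/(\theta-\theta')$, then}
\begin{equation} \label{eq:ode}
\ell(\theta)\,h^2\ge12A\,\theta(1-\theta).
\end{equation}
Suppose not.
Choose $\epsilon\in(0,1)$ so that $\xi:=4(1-\epsilon)A\theta(1-\theta)/h^2>\ell(\theta)/3$.
For a small enough $\delta>0$, with $d=(1-\delta)^{1/3}$, Step 1 and the choices of $\xi$ and $h$ allow us to pick $y$ with
\begin{equation} \label{eq:y}
\ell(\theta)<y<\min\left\{d\,\ell(\theta)+\delta\xi,\;\;d\,\ell(\theta')+h(\theta-\theta'),\;\;d\,\ell(1)\right\}.
\end{equation}
Set $p=1/\theta$ and $q=1/\theta'$.
For large $t$, let $t_1=\lceil(1-\delta)t\rceil$ and $\tau=\exp(-yt^{1/3})$, and define
\[
f_j=(F_j-\tau)_+\quad(t_1\le j\le t),\qquad \mathsf S=\bigcup_{j=t_1}^t\{F_j>\tau\}.
\]
Each $f_j$ vanishes outside $\mathsf S$.
By Lemma~\ref{lem:tv} and Jensen's inequality, $f_{j+1}\le Pf_j$.
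By Markov's inequality and \eqref{eq:y}, $\Pi(\mathsf S)\le t\,\|F_{t_1}\|_1/\tau$ tends to zero faster than any power of $t$.

Apply Lemma~\ref{lem:weight} with $n_k=\lceil ht^{1/3}/\kappa_k\rceil$.
Then $\Lambda=(p\xi+o(1))t^{-2/3}$, and $\beta_k(n_k)=O(\exp(-ht^{1/3}))$ by (G).
Also $1-p/q=p(\theta-\theta')$.
So $I_j=\int Wf_j^p\,\df\Pi$ satisfies, for $t_1\le j<t$ and a constant $C$,
\[
I_{j+1}\le\exp\{-(p\xi+o(1))t^{-2/3}\}\,I_j+C\exp\{-ph(\theta-\theta')t^{1/3}\}\,\|F_{t_1}\|_q^p ,
\]
where the $o(1)$ term does not depend on $j$.
Iterating and taking $p$th roots,
\[
\|f_t\|_p\le e^{-(\delta\xi+o(1))t^{1/3}}\|F_{t_1}\|_p+e^{-(h(\theta-\theta')+o(1))t^{1/3}}\|F_{t_1}\|_q .
\]
By \eqref{eq:y}, the right side is at most $\tau$ for all large $t$.
Then $\|F_t\|_p\le\|f_t\|_p+\tau\le2\tau$, so $\ell(\theta)\ge y$.
This contradicts \eqref{eq:y} and proves \eqref{eq:ode}.

\medskip
\emph{Step 3: integration.}
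The monotone function $\ell$ is differentiable almost everywhere.
At such points, \eqref{eq:ode} gives $\ell(\theta)\ell'(\theta)^2\ge12A\theta(1-\theta)$.
The increment of a non-decreasing function is at least the integral of its derivative, so
\[
\frac23\,\ell(1)^{3/2}\ge\int_0^1\ell(\theta)^{1/2}\ell'(\theta)\,\df\theta\ge\sqrt{12A}\int_0^1\sqrt{\theta(1-\theta)}\,\df\theta=\frac{\pi}{8}\sqrt{12A}.
\]
This is the required bound.
For the pointwise statement, take $C_a=\sum_te^{at^{1/3}}F_t$.
\end{proof}

\section{Examples} \label{sec:examples}

\subsection{A toy chain} \label{ssec:toy}

Fix $t\ge1$ and $c\in(0,1/4]$.
Let $\K=\{1,2\}$ and $\Z_k=\{-1,1\}^t$, and let $\Pi$ be uniform.
Let $P_k$ delete the first coordinate and append an independent random sign, so that $\|P_k^t\|=0$.
The adjoint $Q^*$ shifts in the other direction.
Take $P=cQ+cQ^*+(1-2c)V$, where $V$ redraws $k$ uniformly and keeps $z$.

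Here $\Delta=1-4c^2\ge3/4$.
The function $\sum_jz_j\sin(\pi j/(t+1))$ is an eigenfunction of $P$ with eigenvalue $1-2c[1-\cos(\pi/(t+1))]\ge1-\pi^2c/(t+1)^2$.
Therefore
\[
\frac{3c}{4t}\le1-\|P^t\|^4\le\frac{4\pi^2c}{t},
\]
where the lower bound comes from \eqref{eq:quantitative}.
So \eqref{eq:quantitative} is sharp for this family up to a universal constant.

\subsection{A reversible jump chain with the slowest rate} \label{ssec:slow}

The idea behind the construction is as follows.
A corridor of stationary mass $e^{-\kappa n}$ that is traversed in $n$ steps is compatible with (G).
If the two models traverse it in opposite directions, model switches make the motion diffusive.
The chance of staying inside for time $t$ is then roughly $\exp(-\kappa n-Ct/n^2)$, which is largest when $n$ is of order $t^{1/3}$.
To reach the constant $a_*$, the length of the corridor must also grow and then shrink along the path.

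\subsubsection{The model}

Fix $c\in(0,1)$ and $\kappa>0$, and let $a_*$ be the corresponding constant in \eqref{eq:main}.
Let $\K=\{-1,1\}$.
The model index starts from the uniform distribution and evolves on its own.
In each iteration, with probability $c$ a U (update) move keeps $k$; otherwise an S (switch) move replaces $k$ by $-k$.
Let $k_1,k_2,\dots$ be the model indices at the successive U moves, and let $J(t)$ be the number of U moves in the first $t$ iterations.

By a partial shift on a measure space we mean a measure-preserving, bimeasurable bijection $T$ between two measurable subsets.
We write $\dom T^n$ for the set of points to which $T$ can be applied $n$ times in succession.
The next lemma is proved in Section~\ref{app:corridor} of the Supplement.

\begin{lemma} \label{lem:corridor}
For each $\eta>0$ there are an integer $t\ge1/\eta$, a bounded Borel subset $\G$ of $\mathbb Z\times\mathbb R^2$ with the product $\mu$ of counting and Lebesgue measure, and partial shifts $T_{-1},T_1$ on $\G$, such that
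\begin{itemize}
\item[(i)] $\mu(\G)+\sum_{n\ge1}e^{\kappa n}\mu(\dom T_k^n)\le\eta$ for $k=\pm1$;
\item[(ii)] $\int_{\G}\mu(\df z)\Pr\left(T_{k_{J(t)}}\circ\cdots\circ T_{k_1}(z)\text{ is defined}\right)\ge\exp\{-(a_*+\eta)t^{1/3}\}$.
\end{itemize}
\end{lemma}

Apply the lemma with $\eta_l=2^{-l-2}$ for $l\ge1$, obtaining sets $\G_l$ and times $t_l$.
Let $\Z$ be the disjoint union of the $\G_l$ and an interval whose length makes the total measure one.
Call this non-atomic probability measure $\Phi$.
The partial shifts combine into partial shifts $T_{\pm1}$ on $\Z$, undefined on the interval.
Set $\Z_k=\Z$, $\Phi_k=\Phi$ and $\bar\Pi(k)=1/2$.

\subsubsection{A reversible jump algorithm}

Let $\nu_k$ be $\Phi$ conditioned on the complement of the range of $T_k$.
From the state $(k,z)$, the algorithm makes one of two moves.
\begin{itemize}
\item {\it U move} (probability $c$): replace $z$ by $T_k(z)$ if this is defined, and otherwise redraw $z$ from $\nu_k$. This defines $P_k$.
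\item {\it S move} (probability $1-c$): go to $(-k,z)$. This is a reversible jump move with acceptance probability one.
\end{itemize}
Since $T_k$ preserves measure, $\Phi P_k=\Phi$.
So (A1) and (A2) hold with $c_k=c$.

\subsubsection{Convergence analysis}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We first check (G).
Fix $k$, and put $d_n=\Phi(\dom T_k^n)$, $d_0=1$, and $e_n=\|\nu_kP_k^n-\Phi\|_{\TV}$.
By (i), $\sum_{n\ge1}e^{\kappa n}d_n\le1/4$.
Let $\Phi^{(n)}$ be $\Phi$ restricted to the range of $T_k^n$, a measure of mass $d_n$.
Apply $P_k^n$ to $\Phi=(1-d_1)\nu_k+\Phi^{(1)}$, and split the second term according to the first redraw:
\[
\Phi=(1-d_1)\nu_kP_k^n+\Phi^{(n+1)}+\sum_{j=1}^n(d_j-d_{j+1})\,\nu_kP_k^{n-j}.
\]
Hence $(1-d_1)e_n\le d_{n+1}+\sum_{j=1}^nd_je_{n-j}$, and induction gives $e_n\le e^{-\kappa n}/2$.
Splitting at the first redraw once more,
\[
\beta_k(n)\le d_n+\sum_{j=1}^nd_{j-1}e_{n-j}=O(e^{-\kappa n}).
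\]

Now start the full chain at $x$.
If no redraw occurs by time $t$, the chain lies in a finite set determined by $x$ and $t$, and this set has $\Pi$-measure zero.
So $F_t(x)$ is at least the probability of no redraw.
By (ii), $\beta(t_l)\ge\exp\{-(a_*+\eta_l)t_l^{1/3}\}$.
As $t_l\to\infty$, the limit superior in \eqref{eq:main} is at least $-a_*$.
Theorem~\ref{thm:main} gives the reverse inequality.
\end{proof}

\section{Discussion} \label{sec:discussion}

Although geometric ergodicity can be lost, its main statistical use survives.
Under (A1), (A2) and (G), the strong mixing coefficients of the stationary chain are bounded by $\beta(t)$, so every positive power of them is summable.
By Theorem 18.5.3 of \cite{ibragimov}, ergodic averages of $f$ then satisfy a central limit theorem whenever $\Pi|f|^{2+\delta}<\infty$ for some $\delta>0$.
Drift and minorization conditions for the separate models are thus enough for this purpose, whether or not the within-model updates are reversible.

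The constant $a_*$ does not involve the between-model moves.
They do affect how long it takes for the asymptotic rate to set in, as $\Delta$ and $s$ in Proposition~\ref{pro:general} indicate.
Also, $a_*$ is a worst case, and the chain that attains it was built for that purpose.

For infinitely many models, Proposition~\ref{pro:general} gives the exponent $1/3$ when $c_*$ and $\Delta$ are positive and $\bar\beta$ decays exponentially, but we have not determined the best constant.
The proposition also turns a within-model rate $\exp(-\kappa n^{\zeta})$ into a rate $\exp(-at^{\zeta/(\zeta+2)})$.
We have proved optimality only for $\zeta=1$.

\appendix
\bigskip
\begin{center}
{\Large\bf Supplement: Technical Proofs}
\end{center}

\section{Proofs of Lemmas~\ref{lem:energy}, \ref{lem:weight} and \ref{lem:ergodic}} \label{app:comparison}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
In this proof write $c=c_*$ and $P=cQ+(1-c)R_*$, where $R_*$ is a $\Pi$-invariant Mtk.
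Let $D_n(f)=\|f\|_2^2-\|P^nf\|_2^2$ and $[f]_n^2=\|f\|_2^2-\|Q^nf\|_2^2$.
Since $0\le I-Q^{*n}Q^n\le I$, the map $[\cdot]_n$ is a seminorm bounded by $\|\cdot\|_2$.
We have
\[
\|Pf\|_2^2=c\|Qf\|_2^2+(1-c)\|R_*f\|_2^2-c(1-c)\|Qf-R_*f\|_2^2
\]
and $Qf-Pf=(1-c)(Qf-R_*f)$.
Therefore
\begin{equation} \label{eq:onestep}
D_1(f)\ge c\,[f]_1^2+\frac{c}{1-c}\|Qf-Pf\|_2^2 .
\end{equation}
This proves the case $n=1$.
Suppose the claim holds for $n-1$.
Since $\gamma_n=\gamma_{n-1}+(1-c)/c$, the triangle and Cauchy--Schwarz inequalities give
\[
[Qf]_{n-1}^2\le\left(\sqrt{\gamma_{n-1}D_{n-1}(Pf)}+\|Qf-Pf\|_2\right)^2\le\gamma_n\left(D_{n-1}(Pf)+\frac{c}{1-c}\|Qf-Pf\|_2^2\right).
\]
Add $[f]_1^2\le\gamma_nc\,[f]_1^2$ and use \eqref{eq:onestep}.
The result is
\[
[f]_n^2=[f]_1^2+[Qf]_{n-1}^2\le\gamma_n\left(D_1(f)+D_{n-1}(Pf)\right)=\gamma_nD_n(f). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
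We construct $W$ on each model separately.
Fix $k$, and write $c=c_k$ and $n=n_k$.

\medskip
\emph{A scalar inequality.}
For $m>0$ let $\psi(m)=(cm^{-1/(p-1)}+1-c)^{1-p}$.
By the inequalities of H\"older and Jensen,
\begin{equation} \label{eq:holder}
\psi(m)\,(Pf)^p\le c\,m\,Q(f^p)+(1-c)R(f^p).
\end{equation}
A Taylor expansion gives
\[
\psi(1+v)=1+cv-Bv^2+O(|v|^3),\qquad B=\frac{c(1-c)p}{2(p-1)}.
\]
Choose $\omega\in(0,\pi)$ with $\omega^2>(1-\epsilon)\pi^2$, and set
\[
m_i=1+v_i,\qquad v_i=\frac{c\,\omega}{Bn}\tan\left(\omega\left(\frac in-\frac12\right)\right),\qquad 0\le i\le n.
\]
Uniformly in $i$, we have $v_i=O(1/n)$ and
$c(v_i-v_{i-1})=c^2\omega^2/(Bn^2)+Bv_i^2+O(n^{-3})$.
Thus
\[
\psi(m_i)=cm_{i-1}+1-c+\frac{c^2\omega^2}{Bn^2}+O(n^{-3}).
\]
By definition, $\Lambda\le(1-\epsilon)\pi^2c^2/(Bn^2)$.
So, for $n$ larger than a constant depending only on $c$, $p$ and $\epsilon$, all the $m_i$ and $\psi(m_i)$ lie in $[1/2,2]$, and
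\begin{equation} \label{eq:riccati}
1-c\le e^{-\Lambda}\psi(m_0),\qquad cm_{i-1}+1-c\le e^{-\Lambda}\psi(m_i)\quad(1\le i\le n).
\end{equation}

\medskip
\emph{The weight.}
The operator $Q^*$ preserves positivity, fixes constants, and acts on each model separately.
Define
\[
r_0=1,\qquad r_{i+1}=Q^*(\ind_{\mathsf S}r_i),\qquad \alpha_i=r_i-r_{i+1}.
\]
By induction, $\alpha_i\ge0$, $Q^*(\ind_{\mathsf S}\alpha_i)=\alpha_{i+1}$, and $r_n\le Q^{*n}\ind_{\mathsf S}$.
Informally, $\alpha_i(x)$ is the probability that a stationary $Q$-chain now at $x$ spent exactly the preceding $i$ steps in $\mathsf S$.
On model $k$, put
\[
m=\sum_{i<n}\alpha_im_i+r_nm_n,\qquad W=\sum_{i<n}\alpha_i\psi(m_i)+r_n\psi(m_n).
\]
These are convex combinations, so $1/2\le W\le2$, and \eqref{eq:holder} gives
$W(Pf)^p\le c\,m\,Q(f^p)+(1-c)R(f^p)$.
Moreover, by \eqref{eq:riccati} and $\alpha_n+r_{n+1}=r_n$,
\begin{align*}
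c\,Q^*(\ind_{\mathsf S}m)+1-c
&=\alpha_0(1-c)+\sum_{i=1}^n\alpha_i(cm_{i-1}+1-c)+r_{n+1}(cm_n+1-c)\\
&\le e^{-\Lambda}W+2r_n .
\end{align*}

\medskip
\emph{Integration.}
Now let $c$, $m$ and $W$ be defined on all of $\X$.
By \eqref{eq:R} and the bounds above,
\begin{align*}
\int_{\mathsf S}W(Pf)^p\,\df\Pi&\le\int\left[c\,Q^*(\ind_{\mathsf S}m)+1-c\right]f^p\,\df\Pi\\
&\le e^{-\Lambda}\int Wf^p\,\df\Pi+2\sum_k\int_{\mathsf S\cap(\{k\}\times\Z_k)}Q^{n_k}(f^p)\,\df\Pi .
\end{align*}
Write $f_k=f(k,\cdot)$.
By Lemma~\ref{lem:tv}(a) with $U=P_k^{n_k}$ and $r=q/p$, the $k$th integral in the last sum is at most
\[
\Pi(\mathsf S)\,\Phi_k(f_k^p)+2\bar\Pi(k)\,\beta_k(n_k)^{1-p/q}\,\Phi_k(f_k^q)^{p/q}.
\]
To finish, use $\bar\Pi(k)\Phi_k(f_k^q)^{p/q}\le\|f\|_q^p$ and
$\sum_k\Phi_k(f_k^p)\le2\int Wf^p\,\df\Pi/\min_k\bar\Pi(k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ergodic}]
For $\Pi$-invariant Mtks, let $d(U,U')=\int\Pi(\df x)\|U(x,\cdot)-U'(x,\cdot)\|_{\TV}$.
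This distance is convex.
It does not increase when both arguments are multiplied on the same side by a $\Pi$-invariant Mtk.
Let $V=Q^n(PQ^n)^m$.
Replacing the factors $Q^n$ by $E$ one at a time gives
\[
d(V,\Pi)\le(m+1)\bar\beta(n)+\sum_k\bar\Pi(k)\|\bar P^m(k,\cdot)-\bar\Pi\|_{\TV}.
\]
The matrix $\bar P$ is irreducible, has a positive diagonal, and has stationary distribution $\bar\Pi$.
So the right side is below any given $\epsilon>0$ if we first take $m$ large and then $n$ large.

With $N=n(m+1)+m$ and $\eta=c_*^{n(m+1)}$, we have $P^N=\eta V+(1-\eta)V'$ for a $\Pi$-invariant Mtk $V'$.
In the expansion of $(P^N)^j$, every product except $V'^j$ contains a factor $V$, and so lies within $\epsilon$ of $\Pi$.
Hence $\beta(jN)\le\epsilon+(1-\eta)^j$.
Since $\beta$ is non-increasing, $\beta(t)\to0$.
\end{proof}

\section{Necessity in Theorem~\ref{thm:iff}} \label{app:necessity}

If (L) fails, some model $k$ has $\|P_k^t\|=1$ for all $t$.
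Let $(Z,Z')$ be one stationary transition of $P_k$, and put $\epsilon(\mathsf A)=\Pr(Z'\notin\mathsf A\mid Z\in\mathsf A)$ when $\Phi_k(\mathsf A)>0$.

We first find sets for which both $\Phi_k(\mathsf A)$ and $\epsilon(\mathsf A)$ are arbitrarily small.
This is a Cheeger-type argument in the manner of \cite{lawler}.
Norms in this paragraph refer to $\Phi_k$.
Given $m,n\ge1$, pick $f\in L_0^2(\Phi_k)$ with $\|f\|_2=1$ and $\|P_k^{n+m}f\|_2^2\ge1/2$.
Set
\[
f_j=P_k^{n+j}f,\qquad u=\frac1m\sum_{j=0}^{m-1}f_j^2 ,
\]
so that $\Phi_ku\ge1/2$.
The numbers $\mathrm E[f_j(Z')-f_{j+1}(Z)]^2=\|f_j\|_2^2-\|f_{j+1}\|_2^2$ sum to at most one.
By the Cauchy--Schwarz inequality,
\[
\mathrm E|u(Z')-u(Z)|\le\frac1m\sum_{j=0}^{m-1}\mathrm E\left|f_j(Z')^2-f_{j+1}(Z)^2\right|+\frac2m\le\frac{4}{\sqrt m}.
\]
Therefore
\[
\int_{1/4}^\infty\Pr\left(u(Z)>y\ge u(Z')\right)\df y\le\frac4{\sqrt m},\qquad\int_{1/4}^\infty\Phi_k(u>y)\,\df y\ge\frac14 .
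\]
So some set $\mathsf A=\{u>y\}$ with $y\ge1/4$ has positive measure and $\epsilon(\mathsf A)\le16/\sqrt m$.
By Lemma~\ref{lem:tv}(a), $\|f_j\|_1\le2\beta_k(n)^{1/2}$.
Hence $\Phi_k(\mathsf A)\le\sum_j\Phi_k(|f_j|>1/2)\le4m\beta_k(n)^{1/2}$, which is small for large $n$.

Choose such sets $\mathsf A_1,\mathsf A_2,\dots$ with $\epsilon(\mathsf A_j)\to0$, $\sum_j\Phi_k(\mathsf A_j)<1$, and $\sum_{i>j}\Phi_k(\mathsf A_i)\le\Phi_k(\mathsf A_j)/(j+1)$.
The sets $\mathsf B_j=\mathsf A_j\setminus\bigcup_{i>j}\mathsf A_i$ are disjoint, have positive measure, and satisfy $\epsilon(\mathsf B_j)\to0$.
Regard them as subsets of $\{k\}\times\Z_k$, and let $\mathsf B_0$ be the rest of $\X$.
Let $R$ redraw the state from $\Pi$ conditioned on the cell $\mathsf B_j$ that contains it.
Then $R$ is reversible.
Since $\mathsf B_0$ meets every model in positive measure, $P=cQ+(1-c)R$ satisfies (A1) and (A2).

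Start from $\Pi(\cdot\mid\mathsf B_j)$ with $j\ge1$.
The number of $Q$-steps before the next $R$-step has mean $c/(1-c)$.
By stationarity and a union bound, they leave $\mathsf B_j$ with probability at most $c\,\epsilon(\mathsf B_j)/(1-c)$.
For large $j$, bound this by $\delta_j\in(0,1/2]$, where $\delta_j\to0$.
If the chain has not left, the $R$-step restores the starting distribution.
So it stays in $\mathsf B_j$ for $t$ steps with probability at least $(1-\delta_j)^t$, and
\[
\beta(t)\ge\Pi(\mathsf B_j)\left[(1-\delta_j)^t-\Pi(\mathsf B_j)\right].
\]
Let $t_j$ be the largest $t$ with $(1-\delta_j)^t\ge2\Pi(\mathsf B_j)$.
Then $t_j\to\infty$ and $\beta(t_j)\ge\Pi(\mathsf B_j)^2\ge(1-\delta_j)^{2t_j+2}/4$.
Thus $\beta$ does not decay exponentially. \qed

\section{Proof of Lemma~\ref{lem:corridor}} \label{app:corridor}

The sequence $(k_j)$ is a symmetric two-state Markov chain with $\Pr(k_{j+1}=k_j)=1/(2-c)$.
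Its lag-one correlation is $c/(2-c)$, so its asymptotic variance is $\sigma^2=1/(1-c)$.
Let $\lambda=\pi^2\sigma^2/2$.

\subsection{One block}

\begin{lemma} \label{lem:block}
For each $\epsilon>0$ there are a smooth function $b$ on $\mathbb R$ with compact support in $(0,1)$ and positive integers $L$ and $n_0$ with the following property.
Let $n\ge n_0$, $s\in[-1,1]$ and $x_0\in[1/3,2/3]$, and define
\[
x_j=x_{j-1}+k_j/n+s\,b(x_{j-1})/n^2 .
\]
Conditionally on either value of $k_1$, with probability at least $\exp\{-L[(1+s)^2\lambda+\epsilon]\}$, we have $x_j\in(0,1)$ for all $j\le Ln^2$, $x_{Ln^2}\in(1/3,2/3)$, and
\[
\sum_{j<Ln^2}\log\left(1+s\,b'(x_j)/n^2\right)>L(4s\lambda-\epsilon).
\]
\end{lemma}

\begin{proof}
Let $\varphi(x)=\sqrt2\sin(\pi x)$.
Choose $b$ close to $-\sigma^2\varphi'/\varphi$ in $L^2((0,1),\varphi^2\df x)$.
Since $\sigma^2\int_0^1\varphi'^2=2\lambda$, we can arrange that
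\[
\int_0^1b'\varphi^2=-2\int_0^1b\,\varphi\varphi'\qquad\text{and}\qquad\frac1{2\sigma^2}\int_0^1b^2\varphi^2
\]
are within $\epsilon/8$ of $4\lambda$ and $\lambda$, respectively.

Consider the diffusion $\df Y_r=s\,b(Y_r)\,\df r+\sigma\,\df B_r$ with $Y_0=x_0$, where $B$ is a standard Brownian motion.
Let $\mathsf O$ be the set of continuous paths on $[0,L]$ that stay in $(0,1)$, end in $(1/3,2/3)$, and satisfy $s\int_0^Lb'(Y_r)\,\df r>L(4s\lambda-\epsilon)$.
This set is open in the uniform topology.

Let $\mathbb Q$ be the law of the Doob transform by $\varphi$ of $x_0+\sigma B$ killed on leaving $(0,1)$.
Its transition density is
\[
\frac{2\varphi(y)}{\varphi(x)}\sum_{j\ge1}e^{-\lambda(j^2-1)r}\sin(j\pi x)\sin(j\pi y),
\]
which converges to $\varphi(y)^2$ exponentially fast in $r$, uniformly in $x$ and $y$.
By Girsanov's theorem and It\^o's formula, on paths that stay in $(0,1)$ the law of $Y$ has $\mathbb Q$-density
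\[
\frac{\varphi(x_0)}{\varphi(Y_L)}\exp\left\{\frac{s}{\sigma^2}\int_{x_0}^{Y_L}b(x)\,\df x-\lambda L-\int_0^L\left[\frac s2b'(Y_r)+\frac{s^2}{2\sigma^2}b(Y_r)^2\right]\df r\right\}.
\]
Note that $\int_{1/3}^{2/3}\varphi^2>0.6$.
So for large $L$, uniformly in $x_0$, the following event has $\mathbb Q$-probability at least $1/2$: $Y_L\in(1/3,2/3)$, and the time averages of $b'$ and $b^2/(2\sigma^2)$ are within $\epsilon/4$ of $4\lambda$ and $\lambda$.
This event is contained in $\mathsf O$.
On it, the density is at least $C^{-1}\exp\{-L[(1+s)^2\lambda+\epsilon/2]\}$, with $C$ independent of $L$, $s$ and $x_0$.
Hence we can fix $L$ so that, for all $s$ and $x_0$,
\begin{equation} \label{eq:diffusion}
\Pr(Y\in\mathsf O)>\exp\{-L[(1+s)^2\lambda+\epsilon]\}.
\end{equation}

Suppose the conclusion failed for infinitely many $n$.
Pass to a subsequence along which $s$ and $x_0$ converge and $k_1$ is fixed.
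By the functional central limit theorem for finite Markov chains, the linear interpolation of $n^{-1}\sum_{j\le n^2r}k_j$ converges weakly to $\sigma B_r$.
Since $b$ is Lipschitz, Gronwall's inequality shows that the interpolation of $x_{n^2r}$ converges weakly to $Y$.
Jointly with it, the sum of logarithms converges to $s\int_0^Lb'(Y_r)\,\df r$.
The portmanteau theorem now contradicts \eqref{eq:diffusion}.
\end{proof}

\subsection{The corridor}

Fix $\epsilon\in(0,1)$, and take $b$ and $L$ from Lemma~\ref{lem:block}.
Let $M$ be a large integer.
Implied constants below may depend on $c,\kappa,\epsilon,b,L$, but not on $M$.
For $i=1,\dots,M$, put
\[
H=\frac{4\lambda LM}{\pi},\qquad s_i=\cos\frac{\pi i}{M},\qquad n_i=\left\lceil\frac H\kappa\sin\frac{\pi i}{M}+\sqrt M\right\rceil,\qquad N=L\sum_{i=1}^Mn_i^2 .
\]
Divide $\{0,\dots,N-1\}$ into consecutive blocks of lengths $Ln_1^2,\dots,Ln_M^2$.
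Let $i(j)$ be the block containing $j$, and let $i(N)=M$.
Define
\[
\G=\left\{(j,x,u):\ 0\le j\le N,\ \ 0<x<1,\ \ 0<u<\exp(-\kappa n_{i(j)}-\epsilon H)\right\}.
\]
For $i=i(j)$, let
\[
T_k(j,x,u)=\left(j+1,\ \ x+\frac k{n_i}+\frac{s_i\,b(x)}{n_i^2},\ \ \frac{u}{1+s_i\,b'(x)/n_i^2}\right),
\]
defined at those points of $\G$ whose image lies in $\G$.
For large $M$, the map on $x$ is an increasing diffeomorphism, and the map on $(x,u)$ has Jacobian one.
So $T_k$ is a partial shift.

\medskip
\emph{Property (i).}
We have $|n_{i+1}-n_i|=O(1)$ and $n_i\ge\sqrt M$.
From a point in block $i$, the next $2n_i$ iterates of $T_k$ involve only blocks $i$ and $i+1$.
Each of them moves $x$ in the direction $k$ by $1/n_i+O(n_i^{-2})$.
So at most $n_i+O(1)$ successive iterates are defined.
The layer of $\G$ with first coordinate $j$ has measure $\exp(-\kappa n_{i(j)}-\epsilon H)$.
It therefore contributes $O(e^{-\epsilon H})$ to the left side of (i).
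Since $N=O(M^3)$, that left side tends to zero as $M\to\infty$.

\medskip
\emph{Property (ii).}
Start from $(0,x,u)$ with $x\in[1/3,2/3]$ and $0<u<e^{-2\epsilon H}$.
For large $M$ these points lie in $\G$, and they have total measure $e^{-2\epsilon H}/3$.
Apply the formulas for $T_{k_1},T_{k_2},\dots,T_{k_N}$ in turn.
By the Markov property, the event of Lemma~\ref{lem:block} occurs in all $M$ blocks with probability at least
\[
\exp\left\{-L\lambda\sum_{i=1}^M(1+s_i)^2-\epsilon LM\right\}=\exp\left\{-\frac{3\pi}8H-\epsilon LM+O(1)\right\}.
\]
Here $\epsilon LM=\pi\epsilon H/(4\lambda)<\epsilon H/2$.

On this event $x$ stays in $(0,1)$.
Within a block, $\log u$ changes by $O(1)$.
So throughout block $i$, and at the final point when $i=M$,
\begin{align*}
-\log u&\ge2\epsilon H+\sum_{l<i}L(4\lambda s_l-\epsilon)-O(1)\\
&\ge H\sin\frac{\pi i}{M}+\frac32\epsilon H-O(1)>\kappa n_i+\epsilon H
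\end{align*}
for large $M$.
Thus the orbit remains in $\G$, and for large $M$,
\[
\int_{\G}\mu(\df z)\Pr\left(T_{k_N}\circ\cdots\circ T_{k_1}(z)\text{ is defined}\right)\ge2\exp\{-(3\pi/8+3\epsilon)H\}.
\]

Take $t=\lfloor(1-\epsilon)N/c\rfloor$.
The count $J(t)$ is binomial with mean $ct$.
By Hoeffding's inequality, $\Pr(J(t)>N)\le\exp(-2\epsilon^2N^2/t)$, where $N^2/t$ is of order $M^3$.
So the left side of (ii) is at least $\exp\{-(3\pi/8+3\epsilon)H\}$ for large $M$.
Finally, $N\sim LMH^2/(2\kappa^2)=\pi H^3/(8\lambda\kappa^2)$.
Hence
\[
\lim_{M\to\infty}\frac{(3\pi/8+3\epsilon)H}{t^{1/3}}=\left(\frac{3\pi}8+3\epsilon\right)\left(\frac{8\lambda\kappa^2c}{\pi(1-\epsilon)}\right)^{1/3}.
\]
As $\epsilon\to0$, the right side tends to $\frac34(\pi^2\lambda\kappa^2c)^{1/3}=a_*$.
Choosing $\epsilon$ small and then $M$ large gives (i), (ii) and $t\ge1/\eta$. \qed

\end{document}
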